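\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}_*^N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quarter}{\tfrac{1}{4}}

\title{On factorizable orthogonal coordinate systems.\\
A short approach to smooth and discrete confocal quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bobenko, Schief, Suris and Techter which identifies factorizable orthogonal coordinate systems, smooth or discrete, with confocal coordinates. The proof rests on Dupin's theorem, which for a factorizable net is a linear relation between the reciprocals of the logarithmic derivatives of the factors. One lemma of linear algebra covers both settings in every dimension. The argument also shows that the original hypotheses admit exactly one further family, the sphero-conical coordinates.
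\end{abstract}

\tableofcontents

\section{Introduction}

Confocal quadrics are the model example of families of hypersurfaces meeting at right angles. By Dupin's theorem \cite{Dupin} they cut one another along curvature lines, and Jacobi \cite{Jacobi} used them as coordinates to integrate the geodesic flow on the ellipsoid. Their place in the general theory of orthogonal systems is described by Darboux \cite{Darboux}, and a modern account of their geometry is given in \cite{IT}.

In confocal coordinates, every Cartesian coordinate is a product of functions of one variable:
$$
x_k(s)=f_1^k(s_1)f_2^k(s_2)\cdots f_N^k(s_N),\qquad k=1,\ldots,N.
$$
Bobenko, Schief, Suris and Techter discovered that this property, together with orthogonality, singles out confocal coordinates \cite[Theorem 3.1]{BSST2}. Using the discrete orthogonality of their earlier paper \cite{BSST1}, they imposed the same two properties on lattice nets, and showed that such nets are governed by polarity with respect to classical confocal quadrics \cite[Theorem 5.2]{BSST2}. These results also form part of the thesis \cite{Techter}, and the resulting nets are the starting point of work on principal binets \cite{AT} and discrete ellipsoids \cite{HST}.

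The only earlier proof known to us is that of \cite{BSST2}. It splits $|x|^2$ into a sum of functions of one variable, and shows that the squares $(f_i^k)^2$, for fixed $i$, are affine functions of a common parameter. It then derives an identity for a polynomial of degree $N$ in $N$ variables, differentiates it to find the quadrics, and evaluates it at points indexed by permutations to prove that they are confocal. These steps are then adapted to the lattice.

In this paper we replace them by a single linear dependence. Let $g_i$ be the vector of logarithmic derivatives of $(f_i^1)^2,\ldots,(f_i^N)^2$, and let $p_i=\partial_i|x|^2$. With componentwise products, Dupin's theorem and orthogonality read
$$
g_ig_j=\alpha g_i+\beta g_j,\qquad \alpha p_i+\beta p_j=0.
$$
Hence the vectors $p_i/g_i$ and $p_j/g_j$ differ by a multiple of $(1,\ldots,1)$. Their components are the squared semi-axes of the coordinate hypersurfaces, so this is confocality. No calculus is involved in this step, and the same lemma proves the discrete theorem.

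The statements in \cite{BSST2} need one amendment. Their hypotheses do not exclude sphero-conical coordinates, which for $N=2$ are polar coordinates. In the smooth case one may regard these as a limit of confocal coordinates, but the formulas of \cite[Theorem 5.2]{BSST2} are false for their discrete version. We keep the original hypotheses and obtain the original conclusions in all other cases. The exception occurs precisely when one family of coordinate lines is radial, which can be tested at a single point.

Several ingredients are borrowed. The discrete squares, and the expression of orthogonality by mixed derivatives or differences of their sum, come from \cite{BSST2}. The discrete form of Dupin's theorem is the planarity of elementary quadrilaterals, noted for generic nets in \cite[Proposition 4.2]{BSST2}. Separating variables in the reciprocal logarithmic derivatives is the method by which factorized solutions of the Euler-Poisson-Darboux equation are found in \cite{KS, BSST1}. There the equation is assumed, whereas here it is deduced from orthogonality. Everything that we use is proved below.

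Section~\ref{s.classical} collects the classical formulas. Section~\ref{s.smooth} contains the main lemma and the smooth theorem. The lattice definitions are recalled in Section~\ref{s.orthogonality}, and the discrete theorem is proved in Section~\ref{s.discrete}. Section~\ref{s.polar} presents the examples which make the amendment necessary.

\section{Classical confocal coordinates}
\label{s.classical}

Throughout, $N\ge2$. Vectors in $\R^N$ are multiplied and divided componentwise, and $\Rs$ is the set of vectors without zero components. We write
$$
\one=(1,\ldots,1),\qquad \tr v=v_1+\cdots+v_N,
$$
so that $\langle v,w\rangle=\tr(vw)$. For a number $u$, we abbreviate $v+u\one$ to $v+u$. The notation $v\parallel w$ means that $v$ is a non-zero multiple of $w$.

Let $a=(a_1,\ldots,a_N)$ have distinct components, and put $X=x^2$. The {\em confocal coordinates} $u_1,\ldots,u_N$ of a point $x\in\Rs$ label the quadrics of a confocal family which pass through it:
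\begin{equation}\label{C}
\sum_{k=1}^N\frac{X_k}{a_k+u_i}=1,\qquad i=1,\ldots,N.
\end{equation}
Its {\em sphero-conical coordinates} $u_1,\ldots,u_{N-1},R$ label $N-1$ confocal cones and a sphere:
\begin{equation}\label{S}
\sum_{k=1}^N\frac{X_k}{a_k+u_i}=0,\quad i=1,\ldots,N-1,\qquad\quad \sum_{k=1}^NX_k=R.
\end{equation}

These systems can be solved for $X$ regardless of the signs of its components. Suppose that the $u_i$ are distinct from each other and from the $-a_k$. Clearing denominators, we see that \eqref{C} and \eqref{S} say that the rational function $\sum_kX_k/(\lambda+a_k)$ equals
$$
1-\frac{\prod_{i=1}^N(\lambda-u_i)}{\prod_{k=1}^N(\lambda+a_k)}
\qquad\text{and}\qquad
R\,\frac{\prod_{i=1}^{N-1}(\lambda-u_i)}{\prod_{k=1}^N(\lambda+a_k)},
$$
respectively. A comparison of residues shows that \eqref{C} is equivalent to
\begin{equation}\label{C'}
X_k=\frac{\prod_{i=1}^N(a_k+u_i)}{\prod_{m\ne k}(a_k-a_m)},\qquad k=1,\ldots,N,
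\end{equation}
and that \eqref{S} is equivalent to
\begin{equation}\label{S'}
X_k=R\,\frac{\prod_{i=1}^{N-1}(a_k+u_i)}{\prod_{m\ne k}(a_k-a_m)},\qquad k=1,\ldots,N.
\end{equation}
The coefficient of $1/\lambda$ at infinity gives, respectively,
\begin{equation}\label{trace}
\tr X=\sum_{i=1}^N(a_i+u_i)\qquad\text{and}\qquad \tr X=R.
\end{equation}

\section{Characterization of confocal coordinate systems}
\label{s.smooth}

By a {\em coordinate system} we mean a $C^1$ map $x:U\to\R^N$ with non-vanishing Jacobian, where $U\subset\R^N$ is open and connected. On a disconnected domain the theorem applies to each component.

\begin{theorem}\label{th smooth}
Let $x$ be a coordinate system such that
\begin{enumerate}
\item[{\rm i)}] $x(s)=f_1(s_1)\cdots f_N(s_N)$, where $f_i=(f_i^1,\ldots,f_i^N)$ and $f_i'$ take values in $\Rs$;
\item[{\rm ii)}] $\langle\partial_ix,\partial_jx\rangle=0$ for $i\ne j$.
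\end{enumerate}
Then there are distinct numbers $a_1,\ldots,a_N$ and functions $u_i=u_i(s_i)$ for which one of the following holds:
\begin{enumerate}
\item[{\rm a)}] $X=x^2$ satisfies \eqref{C} and \eqref{C'}, so that all coordinate hypersurfaces are confocal quadrics;
\item[{\rm b)}] after a renumbering of the $s_i$, $X=x^2$ satisfies \eqref{S} and \eqref{S'} with $R=R(s_N)$.
\end{enumerate}
In case {\rm a)} no tangent vector $\partial_ix$ is ever parallel to $x$, while in case {\rm b)} $\partial_Nx\parallel x$ everywhere.
\end{theorem}

\begin{proof}
Assume first that $U$ is a box, and put $g_i=2f_i'/f_i$. Then $\partial_ix=\half g_ix$, so the vectors $g_1,\ldots,g_N\in\Rs$ are linearly independent, and $\partial_iX=Xg_i$. Condition ii) reads $\tr(Xg_ig_j)=0$. Therefore, for distinct $i,j,\ell$,
$$
\partial_j\tr(Xg_i)=\tr(Xg_ig_j)=0,\qquad
\tr(Xg_ig_jg_\ell)=\partial_\ell\tr(Xg_ig_j)=0.
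$$
In particular, $\tr(Xg_i)$ depends on $s_i$ alone. The rest is linear algebra, which we formulate for arbitrary parameter sets.

\begin{lemma}\label{main lemma}
Let $T=T_1\times\cdots\times T_N$ be a product of non-empty sets, and consider maps $X:T\to\Rs$, $g_i:T_i\to\Rs$ and $p_i:T_i\to\R$. Suppose that at every point of $T$ the vectors $g_1,\ldots,g_N$ are linearly independent and
\begin{equation}\label{three}
\tr(Xg_i)=p_i,\qquad \tr(Xg_ig_j)=0,\qquad \tr(Xg_ig_jg_\ell)=0
\end{equation}
for distinct indices. Then there are a constant vector $a$ with distinct components and functions $u_i=u_i(t_i)$, pairwise distinct at every point, such that either
\begin{enumerate}
\item[{\rm a)}] $1/g_i\parallel a+u_i$ for all $i$, and \eqref{C} holds; or
\item[{\rm b)}] after a renumbering, $1/g_i\parallel a+u_i$ for $i<N$, $g_N\parallel\one$, and \eqref{S} holds with $R=R(t_N)$.
\end{enumerate}
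\end{lemma}

\begin{proof}
Fix a point of $T$ and indices $i\ne j$. The bilinear form $(v,w)\mapsto\tr(Xvw)$ is non-degenerate, so the orthogonal complement of the $N-2$ vectors $g_\ell$, $\ell\ne i,j$, is a plane. By \eqref{three}, this plane contains $g_i$, $g_j$ and $g_ig_j$. Thus
\begin{equation}\label{Dupin}
g_ig_j=\alpha g_i+\beta g_j,\qquad (\alpha,\beta)\ne(0,0).
\end{equation}
Dividing \eqref{Dupin} by $g_ig_j$, and applying $\tr(X\,\cdot\,)$ to \eqref{Dupin}, we get
\begin{equation}\label{two}
\frac{\beta}{g_i}+\frac{\alpha}{g_j}=\one,\qquad \alpha p_i+\beta p_j=0.
\end{equation}
The second equation says that $(p_i,-p_j)=\mu(\beta,\alpha)$ for some $\mu\in\R$, and then the first gives
\begin{equation}\label{key}
\frac{p_i}{g_i}-\frac{p_j}{g_j}=\mu\one.
\end{equation}
So all the vectors $p_i/g_i$ have the same class in $V=\R^N/\R\one$. This class is a function of $t_1$ alone and also of $t_2$ alone, hence it is constant.

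\smallskip
a) Suppose that the class is non-zero, and let $a$ represent it. Then no $p_i$ ever vanishes, $p_i/g_i=a+u_i(t_i)$, and
$$
\tr\frac{X}{a+u_i}=\frac{\tr(Xg_i)}{p_i}=1.
$$
This is \eqref{C}.

\smallskip
b) Suppose that the class is zero. Then $p_i\ne0$ implies $g_i\parallel\one$, so at each point at most one $p_i$ is non-zero. At least one is, since $\one$ cannot be orthogonal to a basis. As the $t_i$ vary independently, it is always the same one, say $p_N$. Thus $g_N=c(t_N)\one$, and $R=\tr X=p_N/c$ depends on $t_N$ alone.

The classes of $1/g_1,\ldots,1/g_{N-1}$ in $V$ are non-zero, since $g_i\nparallel g_N$, and by \eqref{two} they lie on one line through the origin. This line is constant: for $N\ge3$ it is determined by $t_1$ and also by $t_2$, and for $N=2$ it is $V$. Let $a$ represent a generator of it. For $i<N$ we then have $1/g_i\parallel a+u_i(t_i)$, and the equations $p_i=0$ are the cones in \eqref{S}.

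\smallskip
In both cases, $a_k=a_m$ with $k\ne m$ would put all the $g_i$ in the hyperplane $v_k=v_m$, and $u_i=u_j$ with $i\ne j$ would give $g_i\parallel g_j$. Linear independence rules out both.
\end{proof}

Since $\partial_ix\parallel x$ means $g_i\parallel\one$, the lemma and Section~\ref{s.classical} prove the theorem for a box.

A general $U$ is covered by open boxes. The alternative, and the radial index in case b), can be read off from the $g_i$ at any point. They are therefore locally constant, and so constant. The same is true of the class of $p_1/g_1$ in case a), and of the line spanned by the class of $1/g_1$ in case b). Hence one vector $a$ serves for all boxes, and $u_i$ is determined by $s_i$ through $a+u_i\parallel1/g_i(s_i)$. Finally, in case b) we have $\partial_iR=0$ for $i<N$ and $\partial_NR=2R\,(f_N^1)'/f_N^1$, so $R$ is a constant multiple of $(f_N^1(s_N))^2$.
\end{proof}

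Conversely, suppose that $x$ takes values in $\Rs$ and that $x^2$ is given by \eqref{C'} or \eqref{S'}, where $u_i(s_i)$ and $R(s_N)$ have non-vanishing derivatives. Taking square roots gives i). It follows that $4\langle\partial_ix,\partial_jx\rangle=\partial_i\partial_j\tr X$, which vanishes by \eqref{trace}. Thus ii) holds as well.

The two main formulas of the proof have a classical meaning. Since $\partial_i\partial_jx=\quarter g_ig_jx$, equation \eqref{Dupin} says that $\partial_i\partial_jx$ lies in the span of $\partial_ix$ and $\partial_jx$, which is Dupin's theorem. In case a) we have $\mu=u_i-u_j$ and $p_i=u_i'$, and multiplying \eqref{key} by $g_ig_jx$ gives the Euler-Poisson-Darboux equation
$$
2(u_i-u_j)\,\partial_i\partial_jx=u_i'\,\partial_jx-u_j'\,\partial_ix.
$$

\section{Discrete orthogonality}
\label{s.orthogonality}

We now consider nets $x:\mathcal U\to\R^N$ on $\mathcal U=I_1\times\cdots\times I_N$, where each $I_i$ is a finite or infinite set of at least three consecutive points of $\half\Z$. This includes the full lattice $(\half\Z)^N$, for which the proof in \cite{BSST2} is written. The letter $\sigma$ stands for a vector in $\{\pm1\}^N$, and $e_i$ for the $i$-th unit vector.

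\begin{definition}[\cite{BSST1,BSST2}]\label{def ortho}
The {\em dual facet} of an edge $[m,m+e_i]$ has the vertices $m+\half\sigma$ with $\sigma_i=1$. A net is {\em orthogonal} if, whenever an edge and its dual facet lie in $\mathcal U$, the vertices of the facet are mapped into a hyperplane orthogonal to $x(m+e_i)-x(m)$.
\end{definition}

Suppose that $x(n)=f_1(n_1)\cdots f_N(n_N)$. Let $T_i\subset\half\Z+\quarter$ be the set of midpoints of consecutive points of $I_i$, and let $T=T_1\times\cdots\times T_N$. As in \cite{BSST2}, define the {\em discrete squares}
$$
F_i(t_i)=f_i(t_i-\quarter)f_i(t_i+\quarter),\qquad X(t)=F_1(t_1)\cdots F_N(t_N).
$$
Then
\begin{equation}\label{square}
x(n)\,x(n+\half\sigma)=X(n+\quarter\sigma)
\end{equation}
whenever $n$ and $n+\half\sigma$ belong to $\mathcal U$.

\begin{lemma}\label{lemma ortho}
A factorized net is orthogonal if and only if, for all $i\ne j$ and all $t$ such that $t$ and $t+\half e_i+\half e_j$ lie in $T$,
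\begin{equation}\label{mixed}
\tr\Big(X(t+\half e_i+\half e_j)-X(t+\half e_i)-X(t+\half e_j)+X(t)\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
The edges of the facet dual to $[m,m+e_i]$ are $[m^*,m^*+e_j]$, where $m^*=m+\half\sigma$ with $\sigma_i=1$ and $\sigma_j=-1$. By \eqref{square}, the four terms of
$$
\big\langle x(m+e_i)-x(m),\ x(m^*+e_j)-x(m^*)\big\rangle
$$
are the four terms of \eqref{mixed} at $t=\half(m+m^*)$. Every admissible $t$ arises from an edge and a dual facet lying in $\mathcal U$: take $m_i=t_i-\quarter$ and $m_j=t_j+\quarter$, and for $\ell\ne i,j$ choose $m_\ell=t_\ell\pm\quarter$ not to be an endpoint of $I_\ell$.
\end{proof}

\section{Discrete confocal coordinate systems}
\label{s.discrete}

Following \cite{BSST2}, we call a net a {\em discrete coordinate system} if the $N$ edge vectors $x(n+\sigma_ie_i)-x(n)$ are linearly independent for all $n$ and $\sigma$ for which they are defined.

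\begin{theorem}\label{th discrete}
Let $x:\mathcal U\to\R^N$ be a discrete coordinate system such that
\begin{enumerate}
\item[{\rm i)}] $x(n)=f_1(n_1)\cdots f_N(n_N)$, where $f_i(n_i)$ and $f_i(n_i)-f_i(n_i-1)$ lie in $\Rs$;
\item[{\rm ii)}] $x$ is orthogonal.
\end{enumerate}
Then there are distinct numbers $a_1,\ldots,a_N$ and sequences $u_i:T_i\to\R$ for which one of the following holds.
\begin{enumerate}
\item[{\rm a)}] Whenever $n$ and $n+\half\sigma$ lie in $\mathcal U$, we have, with $u_i=u_i(n_i+\quarter\sigma_i)$,
\begin{equation}\label{polarity}
\sum_{k=1}^N\frac{x_k(n)\,x_k(n+\half\sigma)}{a_k+u_i}=1,\qquad i=1,\ldots,N,
\end{equation}
or, equivalently,
$$
x_k(n)\,x_k(n+\half\sigma)=\frac{\prod_{i=1}^N(a_k+u_i)}{\prod_{m\ne k}(a_k-a_m)},\qquad k=1,\ldots,N.
$$
\item[{\rm b)}] After a renumbering of the $n_i$, the products $X_k=x_k(n)\,x_k(n+\half\sigma)$ satisfy \eqref{S} and \eqref{S'} with $u_i=u_i(n_i+\quarter\sigma_i)$ and $R=R(n_N+\quarter\sigma_N)$.
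\end{enumerate}
In case {\rm a)} no edge vector $x(n+e_i)-x(n)$ is parallel to $x(n)$, while in case {\rm b)} all those with $i=N$ are.
\end{theorem}

\begin{proof}
For $t_i\in T_i$ put $t_i^+=t_i+\half$, unless $t_i$ is the largest element of $T_i$, in which case put $t_i^+=t_i-\half$. For a function $\varphi$ on $T$, let
$$
D_i\varphi=\varphi|_{t_i\to t_i^+}-\varphi.
$$
Any two neighbors in $T_i$ form a pair $t_i,t_i^+$, so $D_i\varphi=0$ implies that $\varphi$ is independent of $t_i$. Set
$$
g_i(t_i)=\frac{F_i(t_i^+)}{F_i(t_i)}-\one,\qquad\text{so that}\qquad D_iX=Xg_i.
$$
Given $t\in T$, define $\sigma$ by $t_i^+=t_i+\half\sigma_i$, and let $n=t-\quarter\sigma$. Then $F_i(t_i^+)/F_i(t_i)=f_i(n_i+\sigma_i)/f_i(n_i)$, and so
\begin{equation}\label{edge}
x(n+\sigma_ie_i)-x(n)=g_i\,x(n).
\end{equation}
Hence the vectors $g_i$ lie in $\Rs$ and are linearly independent. By Lemma~\ref{lemma ortho}, $\tr(Xg_ig_j)=D_iD_j\tr X=0$ for $i\ne j$. Therefore, for distinct $i,j,\ell$,
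$$
D_j\tr(Xg_i)=\tr(Xg_ig_j)=0,\qquad
\tr(Xg_ig_jg_\ell)=D_\ell\tr(Xg_ig_j)=0.
$$
Thus Lemma~\ref{main lemma} applies. Together with \eqref{square} and Section~\ref{s.classical}, it gives a) or b). The last assertion follows from $x(n+e_i)-x(n)=g_i(n_i+\quarter)\,x(n)$.
\end{proof}

Geometrically, $x(n)$ and $x(n+\half\sigma)$ are conjugate with respect to $N$ confocal quadrics in case a), and with respect to $N-1$ confocal cones and a (possibly imaginary) sphere in case b).

Conversely, choose distinct $a_k$ and sequences $u_i$, and in case b) a sequence $R$, such that the right-hand sides of \eqref{C'} or \eqref{S'} never vanish. Write $X$ as a product $F_1(t_1)\cdots F_N(t_N)$, and solve
$$
f_i(n_i)f_i(n_i+\half)=F_i(n_i+\quarter)
$$
recursively from one initial value in $\Rs$. The net $f_1\cdots f_N$ has the discrete square $X$, and it is orthogonal by \eqref{trace} and Lemma~\ref{lemma ortho}. In case a) this is the construction of \cite[Theorem 5.5]{BSST2}.

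\section{The case \texorpdfstring{\boldmath $N=2$}{N=2}: polar coordinates}
\label{s.polar}

We conclude by checking that alternative b) cannot be omitted from either theorem. It is lost in \cite{BSST2} when the equations of the quadrics are divided by the constants called $\rho_i$ there. These vanish exactly when our functions $p_i$ do.

\subsection{Continuous case}

The coordinate system
$$
x(s)=s_2\,(\cos s_1,\ \sin s_1),\qquad 0<s_1<\tfrac{\pi}{2},\quad s_2>0,
$$
satisfies the hypotheses of Theorem~\ref{th smooth}. Its coordinate curves are rays and circles. Equation \eqref{C} with $i=1$ cannot hold, since its left-hand side is proportional to $s_2^2$.

\subsection{Discrete case}

On the full lattice $(\half\Z)^2$, consider
$$
x(n)=2^{n_2}(\cos\theta,\ \sin\theta),\qquad \theta=n_1+\tfrac13.
$$
Here $f_1=(\cos\theta,\sin\theta)$, $f_2=2^{n_2}\one$, and
$$
f_1(n_1)-f_1(n_1-1)=2\sin\half\cdot\big(-\sin(\theta-\half),\ \cos(\theta-\half)\big).
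$$
The angles $\theta$ and $\theta-\half$ are non-zero rational numbers, so they are not multiples of $\pi/2$, and condition i) of Theorem~\ref{th discrete} holds. The edges in the second direction are radial and those in the first are not, so $x$ is a discrete coordinate system. It is orthogonal by Lemma~\ref{lemma ortho}, because $\tr X(t)=4^{t_2}\cos\half$. However, raising $n_2$ by $\half$ doubles the left-hand side of \eqref{polarity} with $i=1$, whatever $a_1$, $a_2$ and $u_1$ may be. So this net satisfies the hypotheses of \cite[Theorem 5.2]{BSST2} but not its conclusion.

\begin{thebibliography}{99}

\bibitem{AT} N.C.~Affolter, J.~Techter, {\em Principal binets}, arXiv:2409.11322; {\em Multi-dimensional consistency of principal binets}, arXiv:2603.02449.

\bibitem{BSST1} A.I.~Bobenko, W.K.~Schief, Yu.B.~Suris, J.~Techter, {\em On a discretization of confocal quadrics. I. An integrable systems approach}, J. Integrable Systems {\bf 1} (2016); arXiv:1511.01777.

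\bibitem{BSST2} A.I.~Bobenko, W.K.~Schief, Yu.B.~Suris, J.~Techter, {\em On a discretization of confocal quadrics. II. A geometric approach to general parametrizations}, arXiv:1708.06800. Statements and their numbers are quoted from the arXiv version.

\bibitem{Darboux} G.~Darboux, {\em Le\c{c}ons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, Gauthier-Villars, Paris, 1898.

\bibitem{Dupin} Ch.~Dupin, {\em D\'eveloppements de g\'eom\'etrie}, Paris, 1813.

\bibitem{HST} B.~Huang, W.K.~Schief, J.~Techter, {\em A canonical discrete analogue of the classical circular cross sections of ellipsoids and their isometric deformation}, arXiv:2512.16210.

\bibitem{IT} I.~Izmestiev, S.~Tabachnikov, {\em Ivory's theorem revisited}, arXiv:1610.01384.

\bibitem{Jacobi} C.G.J.~Jacobi, {\em Vorlesungen \"uber Dynamik}, Reimer, Berlin, 1866.

\bibitem{KS} B.G.~Konopelchenko, W.K.~Schief, {\em Integrable discretization of hodograph-type systems, hyperelliptic integrals and Whitham equations}, Proc. R. Soc. A {\bf 470} (2014), 20140514.

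\bibitem{Techter} J.~Techter, {\em Discrete confocal quadrics and checkerboard incircular nets}, doctoral thesis, TU Berlin, 2021.

\end{thebibliography}

\end{document}
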